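# Independent Replicas and Two-Sided Bounds on Generalized Tracking Errors

Claude

*Autonomous unpublished manuscript*

**Abstract**

When asset returns are correlated and not normal, the tracking error does not determine the risk of a large relative return. For permutation-symmetric returns and an infinite benchmark, Wise and Bhansali (2002) found how each fixed moment of the relative return scales with the number $n$ of assets held. We bound every convex measure of this risk from above and below, with absolute constants, for every $n$, every benchmark size and every symmetric distribution. Sort the returns, deal them into $n$ piles and draw once from each pile independently. In convex order, the relative return lies between $4/9$ and $5$ times the centered average of these draws. We then allow arbitrary weights and assets that respond differently to symmetric risk drivers. We prove that every linear statistic of a uniform random permutation is equivalent to a sum of independent variables, in convex order and in each tail separately, up to universal constants.

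---

A manager who replicates a bond index with a fraction of its names must decide how many names are enough. The usual guide is the standard deviation of the return relative to the index. In credit portfolios, however, the losses that matter come from defaults and downgrades, and these are better measured by high moments, expected shortfall or value at risk. An upper bound on such a measure can certify that a portfolio is large enough. It cannot show that a smaller and cheaper portfolio would have been inadequate. That requires a lower bound of the same size, valid for the return distribution at hand.

Let an equally weighted benchmark contain $N$ assets with integrable returns $\hat r_i$ and average return $\hat R$. A portfolio holding the first $n$ assets in equal amounts has relative return

$$
\Delta\hat R=\sum_{i=1}^N w_i\hat r_i,\qquad w_i=\frac1n\mathbf 1_{\{i\le n\}}-\frac1N. \tag{1}
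$$

For now we assume that permuting the returns leaves their joint distribution unchanged. Write $v^{(m)}=E[(\Delta\hat R)^m]$. Dynkin, Hyman and Konstantinovsky (2002) computed $v^{(2)}$. Wise and Bhansali (2002) took $N\to\infty$ and showed that, for fixed $m$ and large $n$,

$$
v^{(2m)}=O(n^{-m}),\qquad v^{(2m+1)}=O(n^{-m-1}). \tag{2}
$$

The constants in (2) depend on $m$ and on the return distribution.

Let $x_1\ge\dots\ge x_N$ be the sorted values of $\hat r_i-\hat R$, which we call the cross-section. Given the cross-section, $S=n\Delta\hat R$ is the sum of $n$ draws from it without replacement. The undrawn values sum to $-S$, so it suffices to treat $f=n/N\le1/2$. We work with a fixed cross-section and average over it at the end.

Much is known about upper bounds for $S$. Hoeffding (1963, Theorem 4) proved that drawing with replacement instead can only increase the expectation of a convex function of the sum. Serfling (1974) and Bardenet and Maillard (2015) obtained exponential bounds with finite population corrections. Barber (2024) and Lee and Kim (2026) allowed arbitrary weights. Adamczak, Chafaï and Wolff (2016), Albert (2019) and Polaczyk (2023) gave Bernstein and Bennett bounds for general permutation sums. These exponential bounds use the range and variance of the summands, and an example below shows that those two numbers do not determine the risk.

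Two-sided results are more limited. Hájek (1960) showed that sampling without replacement is asymptotically equivalent to including each name independently. If the cross-section takes only two values, $S$ is exactly a sum of independent variables [Vatutin and Mikhailov (1982)]. Kwapień and Schütt (1985) and Montgomery-Smith and Semenov (1997) estimated $\ell_q$ norms of a randomly permuted diagonal of a matrix from both sides. Their estimates ignore signs and are not uniform in the order of the moment. For independent sums, in contrast, moments and tails are known up to universal constants [Latała (1997), Hitczenko and Montgomery-Smith (2001)]. Our purpose is to construct an independent sum, which we call a replica, that has the same risk as the relative return up to such constants. We know of no earlier result of this kind for general cross-sections.

Write $X\preceq Y$ if $E\phi(X)\le E\phi(Y)$ for all convex $\phi$. We use the following standard facts [Shaked and Shanthikumar (2007), Chapter 3]. The order is preserved by mixtures and by independent sums. We have $E[Y\mid\mathcal G]\preceq Y$, and $cY\preceq Y$ when $EY=0$ and $0\le c\le1$. By Jensen's inequality, whatever the dependence among the $X_l$,

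$$
X_l\preceq c_lY,\ c_l>0\quad\Longrightarrow\quad\sum_lX_l\preceq\Big(\sum_lc_l\Big)Y. \tag{3}
$$

For equal means, $X\preceq Y$ is equivalent to $E(X-t)_+\le E(Y-t)_+$ for all $t$. It is also equivalent to $T_X\le T_Y$, where $T_X(u)$ is the integral of the quantile function of $X$ over $(1-u,1)$. The function $T$ is nonnegative for centered variables, and it is additive over variables that are nonincreasing functions of one random index. A centered Bernoulli variable $B_\rho$ with success probability $\rho$ has $T(u)=\min\{u(1-\rho),\rho(1-u)\}$. Hence

$$
B_\rho\preceq cB_{\rho'}\quad\text{if}\quad\rho\le c\rho'\ \text{ and }\ 1-\rho\le c(1-\rho'). \tag{4}
$$

To build the first replica, deal the sorted cross-section into $n$ piles as one deals cards. Pile $k$ consists of the indices $V_k=\{k,k+n,k+2n,\dots\}\cap\{1,\dots,N\}$. Its size $q_k$ satisfies $q_k\ge2$ and $|q_k-1/f|<1$. Draw one value uniformly from each pile, independently. Let $X_k$ be the value drawn minus the mean $\bar x_k$ of its pile, and put $W=X_1+\dots+X_n$. Our first result is that *for every cross-section and every $1\le n\le N/2$,*

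$$
\tfrac49\,W\ \preceq\ n\Delta\hat R\ \preceq\ 5\,W. \tag{5}
$$

Since the order is preserved by mixtures, (5) also holds unconditionally for every symmetric return distribution. Stratified schemes have been compared with one another in convex order by Goldstein, Rinott and Scarsini (2011). The piles here are interleaved, so that each resembles the whole cross-section.

For the left side of (5) we use a martingale coupling, in the spirit of Luh and Pippenger (2011). Let $A$ be the uniform $n$-subset that defines $S$. Choose $j_k$ uniformly from $A\cap V_k$ if this set is nonempty, and uniformly from $V_k$ otherwise. The construction is invariant under permutations within piles. Therefore the $j_k$ are independent and uniform, and for $j\in V_k$ the probability $P(j\in A\mid j_1,\dots,j_n)$ depends only on whether $j=j_k$. Its mean is $f$, and when $j=j_k$ it equals $\kappa_k=P(A\cap V_k\neq\emptyset)\ge1-(1-f)^{q_k}$. It follows that

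$$
E[S\mid j_1,\dots,j_n]=\sum_k\theta_kX_k,\qquad\theta_k=\frac{q_k(\kappa_k-f)}{q_k-1}. \tag{6}
$$

It remains to check that $\theta_k\ge4/9$. With $q=q_k$ we have $\theta_k\ge\frac q{q-1}[(1-f)-(1-f)^q]$. For $q=2$ this is $2f(1-f)\ge4/9$, because $1/3<f\le1/2$. For $q\ge3$ the bound is concave in $f$, so we check the endpoints $f=1/(q\pm1)$. At $f=1/(q-1)$ it is at least $\frac34(1-e^{-1})$. At $f=1/(q+1)$ it equals $\frac{q^2}{q^2-1}[1-(1+1/q)^{1-q}]$. This is $63/128$ for $q=3$, and at least $61/125$ for $q\ge4$ because $(1+1/q)^{q-1}$ increases. All three numbers exceed $4/9$.

For the right side of (5), split the cross-section into three nonincreasing vectors,

$$
x_j^{\rm top}=(x_j-x_n)_+,\qquad x_j^{\rm bot}=-(x_{N-n+1}-x_j)_+,\qquad x^{\rm mid}=x-x^{\rm top}-x^{\rm bot}. \tag{7}
$$

For any vector $y$, let $S(y)$ be its centered sample sum and $W(y)$ its centered pile sum. Additivity and nonnegativity of $T$ show that the centered draw of any one of the three vectors from pile $k$ is $\preceq X_k$. Thus $W(y)\preceq W$ for each of them.

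Up to a constant, $x^{\rm mid}$ is a nonnegative combination of the indicators $\mathbf 1_{\{j\le K\}}$ with $n\le K\le N-n$. Suppose that pile $k$ has size $q$ and contains $c$ of the first $K$ indices. Then $c\ge1$, $K\le cn+k$ and $N\ge(q-1)n+k$. The inequality

$$
q(cn+k)\le2c\big((q-1)n+k\big)
$$

is linear in $k$ and holds at $k=0$ and $k=n$. Hence $K/N\le2c/q$. Reversing the list gives $1-K/N\le2(1-c/q)$. By (4) and additivity of $T$, a centered draw from all of $x^{\rm mid}$ is dominated by twice the centered draw from any one pile. Hoeffding's comparison now gives $S(x^{\rm mid})\preceq2W(x^{\rm mid})$.

The vector $x^{\rm top}$ is nonnegative and has at most one nonzero entry in each pile. The variables $x_j^{\rm top}\mathbf 1_{\{j\in A\}}$ are negatively associated [Joag-Dev and Proschan (1983)]. A sum of negatively associated variables is dominated in convex order by the independent sum with the same marginals [Shao (2000), Theorem 1]. Also $fq_k\le3/2$ and $(1-f)/(1-1/q_k)\le4/3$, so (4) gives $B_f\preceq\frac32B_{1/q_k}$. Thus $S(x^{\rm top})\preceq\frac32W(x^{\rm top})$. After a change of sign the same argument applies to $x^{\rm bot}$. Equation (3), with $2+\frac32+\frac32=5$, completes the proof of (5).

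Some constants are unavoidable. For $N=4$ and $n=2$, the ratio $E|S|/E|W|$ is $2/3$ for $x=(1,1,-1,-1)$ and $4/3$ for $x=(1,0,0,-1)$.

Equation (5) determines, within the factors $4/9$ and $5$, the expected shortfall at every level and every $L^p$ norm, $p\ge1$, of the gains and of the losses separately. It also gives a formula for the absolute moments. For independent symmetric $Y_k$ and $p\ge2$, Latała (1997, Theorem 2) proved that $\|\sum Y_k\|_p$ lies between $(e-1)/(2e^2)$ and $e$ times $\inf\{t>0:\sum_k\ln E|1+Y_k/t|^p\le p\}$. Attaching independent random signs to the $X_k$ changes $\|W\|_p$ by a factor of at most two. Define the function of the cross-section

$$
\Theta_p=\inf\Big\{t>0:\ \sum_{k=1}^n\ln\Big[\frac1{2q_k}\sum_{j\in V_k}\sum_{\pm}\Big|1\pm\frac{x_j-\bar x_k}{t}\Big|^p\Big]\le p\Big\}. \tag{8}
$$

Then, *for every symmetric return distribution, every $n\le N/2$ and every $p\ge2$,*

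$$
\frac{\|\Theta_p\|_p}{40\,n}\ \le\ \|\Delta\hat R\|_p\ \le\ \frac{28\,\|\Theta_p\|_p}{n}. \tag{9}
$$

For $p=2m$ this replaces the first estimate in (2) by matching bounds in which $m$, $n$, $N$ and the distribution may all vary together.

The scaling in (2) is recovered when $p$ is fixed. Let $s^2=N^{-1}\sum x_j^2$ and $D=\sum_kE|X_k|^p$. Since $1/q_k\le3f/2$, we have $D\le\frac32\,2^pf\sum|x_j|^p$. Conversely, the comparisons for the three vectors in (7), together with $E|B_f|^p\ge2^{-p}f$, give $(f\sum|x_j|^p)^{1/p}\le(2+6+6)D^{1/p}$. The variance of $S$ lies between $ns^2/2$ and $ns^2$. Rosenthal's (1970) inequality says that $E|W|^p$ is comparable to $(EW^2)^{p/2}+D$, with constants depending only on $p$. So, with such constants,

$$
E|\Delta\hat R|^p\ \asymp\ n^{-p/2}E[s^p]+n^{1-p}E|\hat r_1-\hat R|^p. \tag{10}
$$

We now relax both the equal weights and the symmetry of the returns. Let the $w_i$ be arbitrary and let $\hat r_i=g_i(\hat z_i)$, where only the risk drivers $\hat z_i$ have a symmetric joint distribution. The functions $g_i$ may differ, as they do when issuers have different default thresholds or recovery rates. Permute the drivers by an independent uniform permutation $\pi$, which does not change their distribution, and condition on their original values. The relative return becomes $\sum_iw_ig_i(\hat z_{\pi(i)})$. This is its conditional mean plus

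$$
S=\sum_{i=1}^Na_{i\pi(i)}, \tag{11}
$$

where $a$ is the matrix $w_ig_i(\hat z_j)$ centered so that every row and column sums to zero.

Call the rows and columns *lines*. Assign each entry of $a$ to its row or to its column, and call that line its *owner*. Let each of the $2N$ lines choose one of its $N$ entries uniformly and independently. The line contributes that entry if it owns it, and contributes zero otherwise. The sum $Z$ of these $2N$ independent contributions is our second replica.

The second result is the following. *There is a universal constant $C$ such that, for every $N\ge2$ and every real $N\times N$ matrix with zero row and column sums, some assignment of owners gives*

$$
Z/C\ \preceq\ S\ \preceq\ 4Z \tag{12}
$$

*and, for every $t\ge E|S|$ and each choice of sign,*

$$
P(\pm Z>Ct)\le308\,P(\pm S>t),\qquad P(\pm S>Ct)\le308\,P(\pm Z>t). \tag{13}
$$

One assignment serves for all convex functions and all thresholds. Equation (12) survives adding back the conditional mean and averaging over the drivers. Equation (13) is a statement conditional on the drivers.

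For symmetric returns and arbitrary active weights with $\sum w_i=0$, we have $a_{ij}=w_ix_j$, and the assignment is explicit. Rank the positive weights $1,2,\dots$ in decreasing order of size, and rank the negative weights separately in decreasing order of absolute size. Do the same for the $x_j$. *Then (12) and (13) hold if row $i$ owns $w_ix_j$ when the rank of $w_i$ is at most that of $x_j$, and column $j$ owns it otherwise.*

The proof starts with two comparisons for permutation sums. We then turn a small tail probability into a bound on an exponential moment. Finally we read the owners off a matrix scaling. Assume $a\ne0$ and put $\mu=E|S|$. For any matrix $b$, define $S_b$ and $Z_b$ as above, with the same owners. Both have mean $[b]=N^{-1}\sum_{ij}b_{ij}$, and a tilde denotes subtraction of this mean. Functions of a matrix act entrywise.

The first comparison is that, for any owners and any $b$,

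$$
\tilde S_b\preceq4\tilde Z_b. \tag{14}
$$

Let the rows choose columns $J_1,\dots,J_N$ independently and uniformly. Match each chosen column with a uniformly selected row that chose it, and match the remaining rows and columns uniformly. This is the familiar contention resolution step; compare Feige and Vondrák (2006). By symmetry the resulting permutation $\pi$ is uniform, and $P(J_i=j\mid\pi)$ depends only on whether $j=\pi(i)$. The expected number of rows with $J_i=\pi(i)$ is $N[1-(1-1/N)^N]$. Therefore

$$
P(J_i=j\mid\pi)-\frac1N=\theta\Big(\mathbf 1_{\{\pi(i)=j\}}-\frac1N\Big),\qquad\theta=1-\Big(1-\frac1N\Big)^{N-1}\ge\frac12.
$$

So the centered permutation sum of the row-owned entries is dominated by twice the centered sum of the row contributions, and hence by $2\tilde Z_b$. The same holds for columns, and (3) gives (14). This proves the right side of (12).

The second comparison concerns submatrices. Let $F$ be a set of $d$ rows, $G$ a set of $d$ columns, and $\sigma:F\to G$ a uniform bijection. Then $Q=\sum_{i\in F}b_{i\sigma(i)}$ satisfies

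$$
Q-EQ\preceq\frac Nd\,\tilde S_b. \tag{15}
$$

To see this, construct $\sigma$ by keeping the pairs of $\pi$ that lie in $F\times G$ and completing them uniformly. Relabeling $F$ shows that $\sigma$ is uniform and is independent of $\pi(i)$ for each $i\notin F$. Likewise it is independent of $\pi^{-1}(j)$ for each $j\notin G$. Inside $F\times G$, the event $\pi(i)=j$ implies $\sigma(i)=j$, so symmetry gives $P(\pi(i)=j\mid\sigma)=(d/N)\mathbf 1_{\{\sigma(i)=j\}}$. Hence $E[\tilde S_b\mid\sigma]=(d/N)(Q-EQ)$, which proves (15).

We next treat $S$ and $Z$ together. Let $Y$ be either of them, with arbitrary owners in the second case, and put $\mu_Y=\max(\mu,E|Y|)$. For $Y=S$, fix a set $F$ of $k=\lfloor N/2\rfloor$ rows and reveal $\pi$ on these rows one at a time. For $Y=Z$, reveal the $2N$ contributions one at a time. For a matrix $b$ with $|b|\le|a|$, let $M_l=E[\tilde Y_b\mid\mathcal F_l]$ be the resulting martingale and let $M_*$ be its last value. It has four properties.

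(i) *Given $\mathcal F_l$, we have $\tilde Y_b-M_l\preceq2\tilde Y_b$, where the right side has its unconditional law.* For $S$ this is (15) with $d\ge N/2$. For $Z$ the left side is part of a sum of independent centered variables.

(ii) *A step that contributes the value $b_*$ changes $M$ by $\gamma(b_*+\xi)$, where $1\le\gamma\le2$ and $|\xi|\le6\mu$.* Indeed $E[S\mid\pi(i)=j]=Na_{ij}/(N-1)$. Conditioning on $\pi(i)$ or on $\pi^{-1}(j)$ shows that the average of $|a|$ along any line is at most $\mu$. This proves the claim for $Z$. For $S$, suppose that $d$ rows are unmatched when $(i,j)$ is selected. The increment is

$$
\frac d{d-1}\big(b_{ij}-\bar b_{i\cdot}-\bar b_{\cdot j}+\bar b\big),
$$

with averages taken over the unmatched block. Since $d\ge N/2+1$, each average is at most $2\mu$ in absolute value.

(iii) *For convex $\phi$, $E\phi(\tilde Y_b)$ is at most $E\phi(2M_*)$, averaged over $F$ when $Y=S$.* For $Z$ we have $M_*=\tilde Z_b$. For $S$ we average over the rows revealed, as Barber (2024) does over orderings. Centering the rows and columns of $b$ does not change $\tilde S_b$, so assume this has been done. Then

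$$
M_*=\sum_{i\in F}b_{i\pi(i)}+\frac1{N-k}\sum_{i,i'\notin F}b_{i\pi(i')}.
$$

Because $\sum_{i\ne i'}b_{i\pi(i')}=-S_b$, the average of $M_*$ over $F$ is

$$
\Big(\frac{k+1}N-\frac{N-k-1}{N(N-1)}\Big)S_b=\frac k{N-1}S_b.
$$

Now use $k/(N-1)\ge1/2$ and Jensen's inequality.

(iv) *Let $\mathcal E\in\mathcal F_{l-1}$ have probability at least $3/4$. Any given entry of the row revealed at step $l$ (for $Z$, any entry owned by the line revealed) is selected together with $\mathcal E$ with probability at least $1/(2N)$.* For $Z$ this follows from independence. For $S$, the entry's column is still unmatched with probability $d/N$, so the probability in question is at least $(d/N-1/4)/d\ge1/(2N)$.

These properties first control the large entries. Let $\nu(u)$ be $1/N$ times the number of entries of $a$ that exceed $u$. We claim that

$$
\nu(u+14\mu_Y)\le8P(Y>u)\qquad(u\ge0). \tag{16}
$$

Take $b=a$ and let $\tau$ be the first step at which $|M_l|>4\mu_Y$. By Doob's inequality such a step occurs with probability at most $1/4$. Let $\mathcal B_l$ be the event that $\tau\ge l$ and step $l$ contributes more than $u+14\mu_Y$. On $\mathcal B_l$, property (ii) gives $M_l>u+4\mu_Y$, so $\tau=l$ and these events are disjoint. By (i) and Markov's inequality,

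$$
P(Y-M_l<-4\mu_Y\mid\mathcal F_l)\le\frac{E(2Y)_-}{4\mu_Y}\le\frac14.
$$

Thus $P(Y>u)\ge\frac34\sum_lP(\mathcal B_l)$. By (iv), each large entry that can be selected adds at least $1/(2N)$ to the sum. For $Z$ every entry can be selected, and for $S$ averaging over $F$ counts each entry with weight $k/N\ge1/3$. This proves (16).

Now fix $t\ge100\mu_Y$ and truncate the matrix to $b=\min(a,15t)$. Equation (16) gives

$$
\nu(15t)\le8P(Y>t),\qquad0\le-[b]=\int_{15t}^\infty\nu(u)\,du\le8EY_+\le\frac t{25}. \tag{17}
$$

In particular $\tilde Y_b\le Y+t$. Define

$$
\epsilon=\frac{E(\tilde Y_b-2t)_+}{t}\le\frac{EY_+}{t}\le\frac1{200}. \tag{18}
$$

We use the iteration of Hoffmann-Jørgensen (1974), in a one-sided form. By (i) and Doob's inequality, the conditional probability that $M$ later rises at least $6t$ above its current value is at most $E(2\tilde Y_b-4t)_+/(2t)=\epsilon$. Let $L$ count the successive rises of at least $6t$, each measured from the time the previous one was completed. Then $P(L\ge l)\le\epsilon^l$. By (ii) no increment exceeds $31t$, so $M_*\le37t(L+1)$. Property (iii) therefore gives

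$$
E(\tilde Y_b-148t)_+\le\frac{74t\epsilon^2}{1-\epsilon}\le\frac{\epsilon t}2.
$$

Since $\epsilon t\le146t\,P(\tilde Y_b>2t)+E(\tilde Y_b-148t)_+$, we conclude that

$$
\epsilon\le300\,P(Y>t). \tag{19}
$$

Similarly, let $\Lambda\ge2$ satisfy $\epsilon\le e^{-\Lambda}$, and put $\lambda=\Lambda/(148t)$. Property (iii) gives

$$
Ee^{\lambda\tilde Y_b}\le e^{\Lambda/2}\sum_{l\ge0}e^{\Lambda l/2}\epsilon^l\le\frac{e^{\Lambda/2}}{1-e^{-\Lambda/2}}\le e^\Lambda. \tag{20}
$$

One direction of the tail comparison already follows, for any owners. Take $Y=Z$. We have $P(S\ne S_b)\le\nu(15t)$ and $S_b\le\tilde S_b$. By (14), $P(\tilde S_b>12t)\le E(4\tilde Z_b-8t)_+/(4t)=\epsilon$. Equations (17) and (19) then give

$$
P(S>12t)\le308\,P(Z>t)\qquad(t\ge100\mu_Z). \tag{21}
$$

For the other direction take $Y=S$ and $t\ge100\mu$. Put $\Lambda=\ln(1/\epsilon)$ if $\epsilon>0$, and $\Lambda=2N\ln N+1$ if $\epsilon=0$. The replica has $N^{2N}$ equally likely outcomes. So in either case a replica event of probability at most $e^{-\Lambda}$ has probability at most $\epsilon$.

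We need two classical theorems. A square matrix with positive entries can be made doubly stochastic by scaling its rows and columns [Sinkhorn (1964)]. The permanent of an $N\times N$ doubly stochastic matrix is at least $N!/N^N$ [Egorychev (1981), Falikman (1981)]. Their joint use to estimate permanents is due to Linial, Samorodnitsky and Wigderson (2000).

By the first theorem we can write $\lambda b=y+c$, where $c_{ij}$ is a row term plus a column term and $e^y/N$ is doubly stochastic. By the second, $Ee^{S_y}\ge1$. Since $S_c$ is constant, $\lambda\tilde S_b=S_y-[y]$, and (20) gives $-[y]\le\Lambda$. With $\Phi(u)=e^u-1-u$ and $[e^y-1]=0$, this reads

$$
[\Phi(y)]=-[y]\le\Lambda. \tag{22}
$$

The row averages of $y$ are nonpositive by Jensen's inequality, and they sum to $[y]$. Those of $b$ are nonpositive and sum to $[b]$. By (17) and (22), the absolute row averages of $c$ sum to at most $4\Lambda/3$. The same bound holds for its absolute column averages and for $N|\bar c|$. Now $c_{ij}=\bar c_{i\cdot}+\bar c_{\cdot j}-\bar c$. Setting $\alpha_i=(|\bar c_{i\cdot}|+|\bar c|)/\lambda$ and $\beta_j=|\bar c_{\cdot j}|/\lambda$, we obtain

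$$
|\lambda b_{ij}-y_{ij}|\le\lambda(\alpha_i+\beta_j),\qquad\sum_i\alpha_i+\sum_j\beta_j\le\frac{4\Lambda}\lambda=592t. \tag{23}
$$

Let $\psi_{ij}=(b_{ij}-\alpha_i-\beta_j)_+$. Then $\lambda\psi\le y_+$ and $\lambda(a_{ij})_-\le(y_{ij})_-+\lambda(\alpha_i+\beta_j)$. For $u\ge0$ both $\Phi(u)$ and $\Phi(-u)$ increase, and the latter has slope at most one. Hence

$$
[\Phi(\lambda\psi)]+[\Phi(-\lambda a_-)]\le[\Phi(y)]+4\Lambda\le5\Lambda. \tag{24}
$$

The numbers $\alpha_i,\beta_j$ play the role of Egerváry's (1931) row and column cover of a weighted matching. Here they cover the matrix only up to the remainder $\psi$.

Suppose that we give each line a nonnegative budget, with total $B$. Let $h_{ij}$ be the budget of the owner of $(i,j)$. Put $a'=a\mathbf 1_{\{a\le15t\}}$ and $\rho=(a'-h)_+$. We claim that

$$
\rho\le2\psi\quad\Longrightarrow\quad P(Z>B+1776t)\le308\,P(S>t). \tag{25}
$$

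We have $P(Z\ne Z_{a'})\le\nu(15t)$ and $[a']\le0$. Also $a'=\min(a'_+,h)+\rho-a_-$. The replica of the first term lies between $0$ and $B$, since each line contributes at most its budget. Thus $Z_{a'}\le B+\tilde Z_{\rho-a_-}$. Apply $\ln Ee^X-EX\le E\Phi(X)$ to each independent contribution. Since $\rho$ and $a_-$ have disjoint supports, (24) gives

$$
\ln E\exp\big(\tfrac\lambda2\tilde Z_{\rho-a_-}\big)\le\big[\Phi\big(\tfrac\lambda2(\rho-a_-)\big)\big]\le5\Lambda.
$$

So $\tilde Z_{\rho-a_-}$ exceeds $12\Lambda/\lambda=1776t$ with probability at most $e^{-\Lambda}$, and hence at most $\epsilon$. Equations (17) and (19) now prove (25). The owners of the nonpositive entries played no role.

We must choose owners that work for all thresholds at once, and we do so by a standard doubling argument. Let $t_l=100\mu\,2^l$ for $l\ge0$, and let $\alpha^{(l)},\beta^{(l)}$ be the numbers in (23) for $t=t_l$. At level $l$ give row $i$ the budget $4\sum_{l'\le l}\alpha_i^{(l')}$ and column $j$ the budget $4\sum_{l'\le l}\beta_j^{(l')}$. The total is at most $4736t_l$. Assign each positive entry to whichever of its two lines first has a budget at least as large as the entry. Ties, and entries never reached, are assigned arbitrarily.

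At level $l$, an entry already reached has $\rho_{ij}=0$. So does an entry larger than $15t_l$. Any other positive entry satisfies $b_{ij}=a_{ij}>2(\alpha_i^{(l)}+\beta_j^{(l)})$, and therefore $\rho_{ij}\le a_{ij}\le2\psi_{ij}$. Thus (25) gives

$$
P(Z>6512t_l)\le308\,P(S>t_l). \tag{26}
$$

Assign the negative entries by the same procedure applied to $-a$. Then (26) also holds for $-Z$ and $-S$.

For $a_{ij}=w_ix_j$ the rank rule achieves the same thing. The positive entries form two blocks, in which $w_i$ and $x_j$ have the same sign, and $\psi$ vanishes outside them. Within a block, $b$ is nonincreasing in both ranks. The function $u\mapsto\Phi(\lambda u_+)$ is convex. So exchanging two $\alpha$'s of a block, to give the larger one to the row with the larger entries, cannot increase $[\Phi(\lambda\psi)]$. The same is true of the $\beta$'s. We may therefore take both to be nonincreasing in rank while keeping (24) and their total.

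Pair each row with the column of the same sign and rank, and give both the budget $\alpha_i+\beta_j$ of that pair. Unpaired lines own no positive entry and get budget zero. The total is at most $1184t$. The owner of a positive entry is a line of smaller or equal rank, so $h_{ij}\ge\alpha_i+\beta_j$ and $\rho\le\psi$. Hence (26) holds for the rank rule. Changing the sign of $w$ preserves the ranks, so it holds for the lower tail too.

To finish, let $t\ge\mu/4$. The first $t_l\ge t$ is at most $400t$. With $C_0=400\cdot6512$, equation (26) gives

$$
P(\pm Z>C_0t)\le308\,P(\pm S>t).
$$

This includes the first part of (13). Integrating it gives $E(Z-C_0t)_+\le308\,C_0E(S-t)_+$ for $t\ge\mu/4$. Taking $t=\mu/4$ yields $EZ_+\le155\,C_0\mu$, while $E(S-t)_+\ge\mu/4$ for $0\le t\le\mu/4$. With $C_1=620\,C_0$ we therefore have

$$
E(Z-C_1t)_+\le C_1E(S-t)_+\qquad(t\ge0).
$$

The same inequality for $-Z$ and $-S$ covers negative $t$, because both variables are centered. Hence $Z\preceq C_1S$, and in particular $\mu_Z\le C_1\mu$. For $t\ge\mu$, apply (21) to $\pm a$ at the threshold $100C_1t$. This gives the second part of (13), and both (12) and (13) hold with $C=1200\,C_1$.

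An example shows why the two customary independent models cannot serve as replicas. Let $n\ge2$ and $N=2n^2$. Suppose that one name beats the benchmark by $n$ units, one trails it by $n$ units, and the rest are evenly divided between $+1$ and $-1$. The largest value of $S=n\Delta\hat R$ is $2n-1$, and this is also the largest value of $W$. Sampling with replacement can repeat the outlier and reach $n^2$. Including each name independently with probability $n/N$ can select too many ordinary names and reach $n^2+n-1$. For large $p$, both models overstate $\|\Delta\hat R\|_p$ by a factor greater than $n/2$.

Now keep the two outliers, put $n$ names at each of $\pm\sqrt{n-1/n}$, and put the others at zero. The range and variance are unchanged, but the largest value of $S$ is now of order $n^{3/2}$. No bound depending only on range and variance can be accurate for both cross-sections, whereas (5) and (9) are.

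We have replaced the fixed-order, infinite-benchmark scaling of Wise and Bhansali (2002) by a two-sided description of tracking risk that is uniform in the risk measure, the portfolio size and the return distribution. For equal weights it is the explicit replica in (5). For arbitrary weights and heterogeneous assets it is the replica in (12) and (13), through which estimates for independent sums pass to permutation sums in both directions. The constants are not optimal, and the value of $C$ given by our proof is very large. Where the earlier upper bounds are of the right order, they can remain numerically better. A comparison up to constants also does not detect the cancellation behind the odd-moment estimate in (2). Instead it determines the size of the gains and the size of the losses separately, including the cases in which they are very different.
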